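\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{defi}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathbb{S}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\lr}{lr}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{The Kronecker Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kronecker defect of three partitions $\lambda,\mu,\nu$ of $n$ is the number of boxes that must be moved to turn $\nu$ into a constituent of $S^\lambda\otimes S^\mu$. Deciding whether it vanishes is NP-hard. We determine it up to $\varepsilon n$, for every fixed $\varepsilon>0$ and all triples, by a formula that can be evaluated in deterministic polynomial time. This describes the set of constituents of every Kronecker product to leading order. When all rows and columns have length $o(n)$, the defect is given up to $o(n)$ by one explicit linear program built from tableau inequalities.
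\end{abstract}

\maketitle

\section*{Introduction}

We study the \emph{Kronecker defect} of three partitions of $n$,
$$\df(\lambda,\mu,\nu)=\min\{\,|\nu\setminus\pi| \;:\; g(\lambda,\mu,\pi)>0\,\},$$
where the Kronecker coefficient $g(\lambda,\mu,\pi)$ is the multiplicity of the irreducible $S_n$-module $S^\pi$ in $S^\lambda\otimes S^\mu$. The defect is symmetric in its arguments, and it vanishes exactly when $g(\lambda,\mu,\nu)>0$.

The problem of decomposing $S^\lambda\otimes S^\mu$ goes back to Murnaghan \cite{Mu}. It was a motivation for the quasi-partition algebra $QP_k(n)=\End_{S_n}(W^{\otimes k})$, $W=S^{(n-1,1)}$, of Daugherty and Orellana \cite{DO}; see also \cite{BDO}. In that language, the defect is the first level $k$ at which the $QP_k(n)$-module $\Hom_{S_n}(S^\nu,S^\lambda\otimes S^\mu\otimes W^{\otimes k})$ is nonzero.

Positive rules for $g(\lambda,\mu,\nu)$ are known when one partition is a hook \cite{Bl} or has two rows \cite{LaP}. Biane \cite{Bi} found the typical constituent for balanced diagrams. Slonim \cite{Sl1} and Pak and Slonim \cite{PS} proved positivity for almost all triples, and the square of a staircase is now known to contain every irreducible \cite{Op,Sl2}. For arbitrary triples, deciding positivity is NP-hard \cite{IMW}. The triples with $g(N\lambda,N\mu,N\nu)>0$ for some $N$ are described by the quantum marginal problem \cite{Kl,CHM}, and a randomized algorithm tests this condition approximately \cite{BFG}. But stretching can hide nearly all of the defect: the triple $(1^n),(1^n),(1^n)$ has a positive multiple, and its defect is $n-1$.

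We determine the defect to leading order, with no stretching and no hypothesis on the shapes. First suppose that no row or column is longer than $w\le 2^{-20}n$. We write down a linear program of polynomial size and prove (Theorem \ref{thm:LP}) that its value satisfies
$$n-\LP(\lambda,\mu,\nu)\;\le\;\df(\lambda,\mu,\nu)\;\le\; n-\LP(\lambda,\mu,\nu)+O\!\left(\frac{n}{\log (n/w)}\right).$$
For arbitrary triples we express the defect, up to $\varepsilon n$, through this program, Littlewood--Richardson positivity, and Kronecker coefficients with a bounded number of rows or columns (Theorem \ref{thm:formula}). Our main result follows (Theorem \ref{thm:main}): \emph{for every fixed $\varepsilon>0$, the defect of any triple can be computed to within $\varepsilon n$ in deterministic polynomial time.} In particular, the constituents of any Kronecker product can be listed up to $\varepsilon n$ boxes in polynomial time. By \cite{IMW}, the error in Theorem \ref{thm:main} cannot be removed unless $\mathsf P=\mathsf{NP}$.

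The proof cuts the diagrams into pieces, one scale at a time. It constructs a weight vector for a product of general linear groups attached to the pieces, and uses the Casimir operator to find a highest weight nearby. Measuring distance by moved boxes, and combining this with horizontal and vertical sums of diagrams, are ideas of Luo and Sellke \cite{LS}. The second moment argument is modeled on the one for spectrum estimation in \cite{OW}.

We do not obtain a rule for the multiplicities $g(\lambda,\mu,\nu)$, and that problem remains open. We also do not know whether the logarithm in the error term can be replaced by a power.

\section{The Kronecker Product}

This section collects the facts that allow us to cut and perturb diagrams. We follow \cite{Mac} for symmetric functions and identify a partition with its Young diagram. We write $\alpha'$ for the conjugate of $\alpha$, $\alpha+\beta$ for the row-by-row sum, and $\alpha\cup\beta=(\alpha'+\beta')'$. All constants in $O(\cdot)$ are absolute.

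\subsection{Overlap and defect}
Call a triple of partitions of the same size \emph{positive} if its Kronecker coefficient is nonzero. Positivity is preserved by permuting the partitions and by conjugating two of them. The sum of two positive triples is positive \cite{CHM}. By conjugation, this remains true if $\cup$ replaces $+$ in two of the three positions.

The letters $f,f_1,f_2,f_3$ denote nonzero homogeneous Schur positive functions. A \emph{constituent} of $f$ is a partition $\pi$ such that $s_\pi$ occurs in $f$. We write $f\preceq\kappa$ if some constituent of $f$ is contained in $\kappa$.

\begin{defi}
The \emph{overlap} $\ov(\lambda,\mu,\nu)$ of three partitions, not necessarily of equal size, is the largest size of a positive triple $(\alpha,\beta,\gamma)$ with $\alpha\subseteq\lambda$, $\beta\subseteq\mu$, $\gamma\subseteq\nu$. We let $\ov(f_1,f_2,f_3)$ be the largest overlap of three constituents of $f_1,f_2,f_3$.
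\end{defi}

For example, $\ov(\lambda,\mu,(n))=|\lambda\cap\mu|$ for $\lambda,\mu\vdash n$. So the case $\nu=(n)$ of the next lemma is the theorem of Dvir \cite{Dv} and of Clausen and Meier \cite{CM} on the longest row in a Kronecker product.

\begin{lemma}\label{lem:defect}
For $\lambda,\mu,\nu\vdash n\ge 2$ we have $\df(\lambda,\mu,\nu)=n-\ov(\lambda,\mu,\nu)$. This is also the least $k$ such that $S^\nu$ occurs in $S^\lambda\otimes S^\mu\otimes W^{\otimes k}$.
\end{lemma}

\begin{proof}
By the branching rule, the overlap is at least $m$ if and only if the restrictions of $S^\lambda\otimes S^\mu$ and $S^\nu$ to $S_m$ share a constituent. This says that $|\nu\cap\pi|\ge m$ for some $\pi$ with $g(\lambda,\mu,\pi)>0$. Tensoring with $\C\oplus W$ is restriction to $S_{n-1}$ followed by induction. Hence $S^\pi\otimes(\C\oplus W)^{\otimes k}$ contains $S^\nu$ exactly when $|\nu\setminus\pi|\le k$.
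\end{proof}

\begin{lemma}\label{lem:lip}
Let $\alpha\subseteq\kappa$ and $r=|\kappa/\alpha|$.
\begin{enumerate}[\quad(a)]
\item Every constituent of $s_\kappa f$ contains one of $s_\alpha f$, and every constituent of $s_\alpha f$ is contained in one of $s_\kappa f$.
\item $0\le \ov(s_\kappa f,f_2,f_3)-\ov(s_\alpha f,f_2,f_3)\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $s_1^rs_\alpha f-s_\kappa f$ and $(s_1^\perp)^r(s_\kappa f)-s_\alpha f$ are Schur positive. This gives (a) and the first inequality in (b). Let $(\pi,\beta,\gamma)$ be positive, with $\pi$ inside a constituent $\rho$ of $s_\kappa f$. Choose a constituent $\rho^-\subseteq\rho$ of $s_\alpha f$. Then $\pi^-=\pi\cap\rho^-$ has at least $|\pi|-r$ boxes. Restricting $S^\pi\subseteq S^\beta\otimes S^\gamma$ to $S_{|\pi^-|}$ gives a positive triple $(\pi^-,\beta^-,\gamma^-)$ with $\beta^-\subseteq\beta$ and $\gamma^-\subseteq\gamma$.
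\end{proof}

Thus replacing a factor $s_\kappa$ by any $s_\pi$ lowers the overlap by at most $|\kappa\setminus\pi|$. Also, a relation $\prod_i s_{\alpha^i}\preceq\kappa$ persists when the $\alpha^i$ are shrunk.

\subsection{Cutting a diagram}

\begin{lemma}\label{lem:cut}
Let $\alpha$ consist of the first $t$ rows of $\kappa$, and $\beta$ of the remaining rows. Then
$$0\le \ov(s_\alpha s_\beta f,f_2,f_3)-\ov(s_\kappa f,f_2,f_3)\le t\beta_1 .$$
The conjugate statement holds for columns.
\end{lemma}

\begin{proof}
The partition $\kappa=\alpha\cup\beta$ is a constituent of $s_\alpha s_\beta$. Every constituent $\pi$ satisfies Weyl's inequalities $\pi_{i+j-1}\le\alpha_i+\beta_j$. In particular $\pi_i\le\alpha_i+\beta_1$ and $\pi_{t+j}\le\beta_j$, so $|\pi\setminus\kappa|\le t\beta_1$. Now apply Lemma \ref{lem:lip}.
\end{proof}

Suppose that each of $f_1,f_2,f_3$ is given as a product of Schur functions $s_P$. We call the diagrams $P$ \emph{pieces}. A \emph{block} is a triple of pieces, one from each product. Give each piece its own infinite alphabet $X_P$, and recall that
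\begin{equation}\label{eq:cauchy}
\Omega[XYZ]:=\prod_{i,j,k}(1-x_iy_jz_k)^{-1}=\sum g(\alpha,\beta,\gamma)\,s_\alpha[X]s_\beta[Y]s_\gamma[Z].
\end{equation}
Since the left side equals $\sum s_\alpha[X]s_\alpha[YZ]$, the lengths in a positive triple satisfy $\ell(\alpha)\le\ell(\beta)\ell(\gamma)$.

\begin{lemma}\label{lem:kernel}
The overlap $\ov(f_1,f_2,f_3)$ is the largest $m$ for which there are diagrams $\tilde P\subseteq P$, of total size $m$ in each of the three products, such that $\prod_P s_{\tilde P}[X_P]$ occurs in
$$\mathcal K=\prod_{\text{blocks }(P,Q,Q')}\Omega[X_PX_QX_{Q'}].$$
\end{lemma}

\begin{proof}
Restrict the module with characteristic $\prod s_P$ to $S_m$. The result is a positive combination of all the products $\prod s_{\tilde P}$ of degree $m$ with $\tilde P\subseteq P$. Now substitute the sums of the alphabets $X_P$ for $X,Y,Z$ in \eqref{eq:cauchy}. This shows that the coefficient in question is the dimension of the $S_m$-invariants in the tensor product of three such modules.
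\end{proof}

\subsection{Strips}
For a nonnegative vector $x$, let $|x|$ be the sum of its entries and $x^\downarrow$ its decreasing rearrangement. Let $x[p]$ be the sum of its $p$ largest entries, padding with zeros if needed. For integral $x$ put $h_x=\prod h_{x_i}$ and $e_x=\prod e_{x_i}$. The following form of the Gale--Ryser theorem is well known; compare \cite{McN}.

\begin{lemma}\label{lem:strips}
Let $\eta\subseteq\kappa$ and let $x$ be integral. Then
\begin{align*}
s_\eta h_x\preceq\kappa&\iff x[p]\le\textstyle\sum_i\big(\kappa_i-\max(\eta_i,\kappa_{i+p})\big)\ \text{ for all }p\ge1,\\
s_\eta e_x\preceq\kappa&\iff x[p]\le\textstyle\sum_i\min(p,\kappa_i-\eta_i)\ \text{ for all }p\ge1.
\end{align*}
\end{lemma}

\begin{proof}
The first sum equals $\sum_j\min(p,\kappa'_j-\eta'_j)$, so the two statements are conjugate. The first condition is necessary, since $p$ letters fill at most $p$ boxes of a column. Conversely, filling each column of $\kappa/\eta$ with $1,2,3,\dots$ gives a semistandard tableau whose weight has exactly these partial sums. That weight dominates $x$ padded with ones to size $|\kappa/\eta|$. So the padded vector is also a weight of $s_{\kappa/\eta}$.
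\end{proof}

\section{Constituents Near a Weight}

Weights of a $GL_t$-module are easier to find than highest weights. Here we give conditions under which a weight is close to a highest weight. We write $\Sch_\kappa$ for the Schur functor and $E_{jj'}$ for the matrix units. Modules carry unitarily invariant inner products.

\subsection{The Casimir operator}
On $\Sch_\xi(\C^t)$ the operator $\sum_{j,j'}E_{j'j}E_{jj'}$ acts by the scalar
\begin{equation}\label{eq:casimir}
\|\xi\|_2^2+\sum_{i<j\le t}(\xi_i-\xi_j),
\end{equation}
in which the second term lies between $0$ and $t|\xi|$. Given a nonzero subspace $U$ of a module, with orthogonal projection $\Pi_U$, put $\langle T\rangle=\tr(\Pi_UT)/\dim U$.

\begin{lemma}\label{lem:casimir}
Let $M$ be a polynomial module for a product $\prod_Q GL_{\ell_Q}$, and let $U\ne0$ be a space of vectors of weight $(y_Q)$. Put $B_Q=\sum_{j\ne j'}\langle E_{j'j}E_{jj'}\rangle$, using the matrix units of the factor $Q$. Then $M$ has a highest weight $(\xi_Q)$ with
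$$\sum_Q\|\xi_Q-y_Q^\downarrow\|_1\le\sum_Q\sqrt{\ell_QB_Q}.$$
\end{lemma}

\begin{proof}
The values of $\langle\cdot\rangle$ on the isotypic projections form a probability distribution on highest weights. If $(\xi_Q)$ has positive probability, then $\xi_Q$ dominates $y_Q^\downarrow$. Summation by parts gives $(\xi_Q-y_Q^\downarrow)\cdot y_Q^\downarrow\ge0$, and so
$$\|\xi_Q-y_Q^\downarrow\|_2^2\le\|\xi_Q\|_2^2-\|y_Q\|_2^2 .$$
The mean of \eqref{eq:casimir} is $\|y_Q\|_2^2+B_Q$, so the right side has mean at most $B_Q$. By the Cauchy--Schwarz inequality, $\|\xi_Q-y_Q^\downarrow\|_1$ has mean at most $\sqrt{\ell_QB_Q}$. Sum over $Q$.
\end{proof}

\subsection{Weights indexed by pairs}

\begin{lemma}\label{lem:pairs}
Let $V$ have an orthonormal basis which includes vectors labeled $(j,k)$, for $1\le j\le t$ and $1\le k\le K$. Let $U\neq 0$ be the weight space of $\Sch_\kappa(V)$ of weight $x$, and suppose that $x(j,k)$ does not depend on $k$. Put $N=\sum_{j,k}x(j,k)$. Then
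$$\sum_{k}\sum_{j\ne j'}\big\langle E_{(j',k),(j,k)}E_{(j,k),(j',k)}\big\rangle\le N\Big(\frac{\kappa_1}{K}+t\Big).$$
\end{lemma}

\begin{proof}
The numbers $c(p,q)=\langle E_{qp}E_{pq}\rangle$ are nonnegative. Their sum over all labels $p,q$ of the form $(j,k)$ is the mean of the Casimir operator of $GL_{tK}$. Only highest weights $\rho\subseteq\kappa$ of size $N$ contribute, so by \eqref{eq:casimir} this sum is at most $N(\kappa_1+tK)$. For $j\ne j'$, the transposition of the basis vectors $(j',k)$ and $(j',k')$ preserves $U$ and fixes $(j,k)$. Hence $c((j,k),(j',k'))$ does not depend on $k'$. The sum in the statement is therefore at most $1/K$ times the full sum.
\end{proof}

\begin{proposition}\label{prop:matrix}
Let $K$ divide $t$. Let $x$ be a $t\times t$ matrix of nonnegative integers which is constant on each square of the $K\times K$ grid. Suppose that $h_x\preceq\alpha$, that row $j$ of $x$ has sum at most $\beta_j$, and that column $k$ has sum at most $\zeta_k$. Then
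$$\ov(\alpha,\beta,\zeta)\ge|x|-2\sqrt{t\,|x|\,(\alpha_1/K+t)}.$$
\end{proposition}

\begin{proof}
Choose a constituent $\kappa\subseteq\alpha$ of $h_x$, and let $U$ be the weight space of weight $x$ in
$$\Sch_\kappa(\C^t\otimes\C^t)=\bigoplus\big(\Sch_\xi(\C^t)\otimes\Sch_\rho(\C^t)\big)^{\oplus g(\kappa,\xi,\rho)}.$$
The element $E_{jj'}$ of the first $GL_t$ acts as $\sum_kE_{(j,k),(j',k)}$. In $E_{j'j}E_{jj'}$ with $j\neq j'$, the terms with two different values of $k$ change the weight $x$, so they have mean zero. Lemma \ref{lem:pairs}, applied to each group of $K$ columns, gives $B\le|x|(\alpha_1/K+t)$. The same holds for the second factor. Now use Lemmas \ref{lem:casimir} and \ref{lem:lip}.
\end{proof}

\begin{example}
Let $\mu\vdash n$ be a rectangle with $t$ rows, let $\lambda\vdash n$, and put $m=\sum_{i\le t^2}\lambda_i$. The bound on lengths gives $\ov(\lambda,\mu,\mu)\le m$. Taking $K=t$ and all entries of $x$ equal to $\lfloor m/t^2\rfloor$, we get
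$$\df(\lambda,\mu,\mu)=\sum_{i>t^2}\lambda_i+O\big(\sqrt{n\lambda_1}+t\sqrt n\big).$$
\end{example}

\subsection{One partition with few rows}
For $\zeta$ with at most $d$ rows, define
$$\lr(\alpha,\beta,\zeta)=\max\Big\{\sum_{c=1}^d|\gamma^c|\;:\;|\gamma^c|\le\zeta_c,\ \ \prod_cs_{\gamma^c}\preceq\alpha,\ \ \prod_cs_{\gamma^c}\preceq\beta\Big\},$$
where $\gamma^1,\dots,\gamma^d$ are partitions. This number involves only the Littlewood--Richardson rule.

\begin{proposition}\label{prop:few}
Let $\alpha,\beta$ have at most $n$ boxes and no row or column longer than $w$, where $1\le w\le n$. Then
$$0\le\lr(\alpha,\beta,\zeta)-\ov(\alpha,\beta,\zeta)\le O(d\sqrt{nw}).$$
\end{proposition}

\begin{proof}
If $(\tilde\alpha,\tilde\beta,\tilde\zeta)$ is positive, then $S^{\tilde\alpha}\otimes S^{\tilde\beta}$ has a vector fixed by the Young subgroup $S_{\tilde\zeta}$. So $S^{\tilde\alpha}$ and $S^{\tilde\beta}$ share a constituent on this subgroup. This proves the first inequality.

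For the second, take optimal $\gamma^c$ and put $K=\lceil\sqrt{n/w}\,\rceil$. Shrink each $\gamma^c$ to the union of the squares of the $K\times K$ grid that it contains. This loses at most $2dKw$ boxes in all. Put $y_c=|\gamma^c|$ and $N=|y|$, and choose constituents $\tilde\alpha\subseteq\alpha$ and $\tilde\beta\subseteq\beta$ of $\prod s_{\gamma^c}$.

Color $\{1,\dots,N\}$ so that $y_c$ elements have color $c$, and let $H$ be the stabilizer of the coloring. Work with real orthogonal representations. Let $\iota,\iota'$ be isometric $H$-embeddings of $T=\bigotimes S^{\gamma^c}$ into $S^{\tilde\alpha}$ and $S^{\tilde\beta}$. Summing over an orthonormal basis of $T$, we get an $H$-invariant unit vector
$$v=(\dim T)^{-1/2}\sum_e\iota e\otimes\iota'e .$$
Tensor $v$ with the basis vector of $(\C^d)^{\otimes N}$ given by the coloring, and sum over $S_N/H$. The result spans a line $U$ of weight $y$ in
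$$M=\big(S^{\tilde\alpha}\otimes S^{\tilde\beta}\otimes(\C^d)^{\otimes N}\big)^{S_N}=\bigoplus_\xi\Sch_\xi(\C^d)^{\oplus g(\tilde\alpha,\tilde\beta,\xi)}.$$
The Casimir operator acts on $(\C^d)^{\otimes N}$ as $dN+\sum_{i\ne j}(i\,j)$. On $M$, a transposition of the last factor acts in the same way as that transposition of $S^{\tilde\alpha}\otimes S^{\tilde\beta}$. The pairs of equal color contribute $\|y\|_2^2-N$, so
$$B=(d-1)N+\sum_{i,j\text{ of different colors}}\big(v,(i\,j)v\big).$$
Each summand is the normalized trace of the product of $\iota^*(i\,j)\iota$ and $\iota'^*(i\,j)\iota'$.

We claim that both operators have norm at most $1/K$. Let $J$ be the color class of $j$, of color $c$, and let $\Pi$ project onto the $\gamma^c$-isotypic part for $S_J$. The image of $\Pi$ contains $\iota T$. Use Young's orthogonal form in each irreducible module for $S_{J\cup\{i\}}$, with $j$ and $i$ as the last two letters. Then $\Pi(i\,j)\Pi$ is diagonal. Its nonzero entries are $1/(p-q)$, where $p$ is the content of an addable box of $\gamma^c$ and $q$ is the content of a removable box. These contents are distinct multiples of $K$, which proves the claim.

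Hence $B\le dn+n^2/K^2$. Lemma \ref{lem:casimir} gives a positive triple $(\tilde\alpha,\tilde\beta,\xi)$ with $\|\xi-y^\downarrow\|_1\le\sqrt{dB}=O(d\sqrt{nw})$. Since $y^\downarrow\subseteq\zeta$, Lemma \ref{lem:lip} finishes the proof.
\end{proof}

\section{Diagrams Without Long Rows or Columns}\label{sec:LP}

Throughout this section $\sqrt n\le w\le 2^{-20}n$. The partitions $\lambda,\mu,\nu$ have at most $n$ boxes each, and no row or column longer than $w$. Let $R=2^r$ be the largest power of two with
$$R^{20}\le n/w .$$
We cut the three diagrams into pieces and describe their overlap by linear inequalities.

\subsection{Bands and cores}
Put $a_i=\max(\lambda_i,\lambda'_i,\mu_i,\mu'_i,\nu_i,\nu'_i)$. Then $a_i\le n/i$, and $\sum_{j\ge1}2^ja_{2^j}\le2\sum_ia_i\le12n$. So there is a least $b\in\{0,\dots,r-1\}$ for which the numbers $t_s=2^bR^{s+3}$ satisfy
\begin{equation}\label{eq:offset}
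\sum_{s\ge1}t_sa_{t_s}\le 12n/r .
\end{equation}
Set $t_0=0$, and let $S$ be the last index with $t_S\le\sqrt n/R$. Then $S\ge1$ and $t_S>\sqrt n/R^2$.

For $s=1,\dots,S$ in turn, cut off the first $t_s-t_{s-1}$ rows of what remains of $\lambda$, and then the first $t_s-t_{s-1}$ columns. These two pieces are the \emph{row band} and the \emph{column band} of \emph{level} $s$. What is left at the end is the \emph{core}, which has level $S+1$. Do the same to $\mu$ and $\nu$. Let $f_\lambda,f_\mu,f_\nu$ be the products of the Schur functions of the pieces. By Lemma \ref{lem:cut} and \eqref{eq:offset},
\begin{equation}\label{eq:cutloss}
0\le\ov(f_\lambda,f_\mu,f_\nu)-\ov(\lambda,\mu,\nu)\le72n/r .
\end{equation}

The rows and columns of a piece of level $s$ have length at most $w_s$, where $w_1=w$ and $w_s=a_{t_{s-1}}$ for $s\ge2$. The $w_s$ are weakly decreasing, and
\begin{equation}\label{eq:sums}
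\sum_{s\le S}t_sw_s=O(Rn),\qquad\sum_{s\le S}w_s=O(n/R^4),\qquad w_{S+1}\le R^2\sqrt n .
\end{equation}

Put $P^*=P'$ if $P$ is a column band, and $P^*=P$ otherwise. A band $P$ of level $s$ has $\ell_P=t_s-t_{s-1}$ \emph{lines}, namely the first $\ell_P$ rows of $P^*$, some of which may be empty. For a core we let $\ell_P$ be its number of rows.

Order all pieces by level, breaking ties in any fixed way. A \emph{letter} of $P$ is a pair $\{j,k\}$ of lines of bands $Q,Q'$ such that $P,Q,Q'$ form a block and both $Q$ and $Q'$ precede $P$. The letter is \emph{even} or \emph{odd} according to the number of column bands among $P,Q,Q'$.

\subsection{The linear program}
The variables are the following nonnegative real numbers:
\begin{itemize}
\item $x_P(j,k)$ for each letter of each piece $P$; the even and odd letters give vectors $x_P^+$ and $x_P^-$;
\item $z_j$ for each line $j$ of each band, and one further variable $u$;
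\item for each piece $P$, weakly decreasing vectors $y_P\le\eta_P\le P^*$ of length $\ell_P$, with $y_P=0$ if $P$ is a core.
\end{itemize}
If $j$ is a line of $P$, then $y_j$ denotes the corresponding entry of $y_P$. There are three kinds of constraint. For every piece $P$ and every $p\ge1$,
\begin{equation}\label{eq:LP1}
\begin{aligned}
x_P^-[p]&\le\textstyle\sum_i\min(p,\eta_{P,i}-y_{P,i}),\\
x_P^+[p]&\le\textstyle\sum_i\big(P^*_i-\max(\eta_{P,i},P^*_{i+p})\big).
\end{aligned}
\end{equation}
For every line $j$,
\begin{equation}\label{eq:LP2}
y_j=z_j+\sum_{P,k}x_P(j,k).
\end{equation}
For the core $P$ of each partition, with $j$ running over the lines of the other two partitions,
\begin{equation}\label{eq:LP3}
|x_P|+u+\sum_jz_j\le|P| .
\end{equation}

\begin{defi}
Let $\LP(\lambda,\mu,\nu)$ be the maximum of $|x|+|z|+u$ under these constraints.
\end{defi}

By Lemma \ref{lem:strips}, an integral solution describes a partial filling of each skew shape $P^*/y_P$. Odd letters form vertical strips and even letters form horizontal strips. Condition \eqref{eq:LP2} reserves one box of line $j$ for each use of $j$ in a letter. The variables $z$ and $u$ count the boxes in blocks with two and three cores.

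The right sides of \eqref{eq:LP1} are sums of minima of affine functions. The left sides satisfy $x[p]=\min_{\theta\ge0}\big(p\theta+\sum_i\max(x_i-\theta,0)\big)$. A piece has at most $4t_S^2\le n$ letters, so only $p\le n$ is needed. Hence $\LP$ is the value of a linear program of size polynomial in $n$.

\subsection{Comparison with the overlap}
In the kernel $\mathcal K$ of Lemma \ref{lem:kernel}, apply the involution $s_\kappa\mapsto s_{\kappa'}$ to the alphabet of each column band. The factor of a block becomes $\prod(1+xyz)$ if the block has an odd number of column bands, and is unchanged otherwise. Group the blocks with at most one core by their last piece. The resulting kernel $\mathcal K^*$ is the product of the following factors.
\begin{enumerate}[\quad(i)]
\item For each piece $P$, the sum
$$\sum_{\kappa,\rho}s_\kappa[X_P]\,s_\rho[X_P]\cdot s_\kappa[V_P^+]\,s_{\rho'}[V_P^-].$$
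Here $V_P^+$ and $V_P^-$ are the sums of $X_QX_{Q'}$ over the pairs of bands that give even and odd letters of $P$, respectively.
\item For each partition, two factors
$$\sum g(\alpha,\beta,\zeta)\,s_\alpha s_\beta\cdot s_\zeta[Z^+]\qquad\text{and}\qquad\sum g(\alpha,\beta',\zeta)\,s_\alpha s_\beta\cdot s_\zeta[Z^-].$$
Here $Z^+$ and $Z^-$ are the sums of the alphabets of its row bands and its column bands. The functions $s_\alpha,s_\beta$ are in the alphabets of the other two cores.
\item The factor \eqref{eq:cauchy} in the alphabets of the three cores.
\end{enumerate}
We call $s_\kappa[V_P^+]$, $s_{\rho'}[V_P^-]$ and $s_\zeta[Z^\pm]$ the \emph{label factors}. They are Schur positive in the alphabets of the bands.

\begin{lemma}\label{lem:necessary}
$\ov(f_\lambda,f_\mu,f_\nu)\le\LP(\lambda,\mu,\nu)$.
\end{lemma}

\begin{proof}
Take diagrams $\tilde P\subseteq P$ as in Lemma \ref{lem:kernel}. Choose one term from each factor of $\mathcal K^*$ so that their product contains $\prod s_{\tilde P^*}[X_P]$. Let $\kappa_P,\rho_P$ index the terms in (i), and let $u$ be the size of the triple in (iii). The product of the label factors contains some $\prod_Q s_{y_Q}[X_Q]$, taken over the bands, such that
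$$s_{y_P}s_{\rho_P}s_{\kappa_P}\preceq P^*\qquad\text{for every piece }P.$$
Here $y_P=\emptyset$ for a core. The monomial $\prod X_Q^{y_Q}$ is then a product of one monomial from each label factor. The exponents of these monomials give a weight $x_P^+$ of $s_{\kappa_P}$, a weight $x_P^-$ of $s_{\rho_P'}$, and numbers $z_j$, satisfying \eqref{eq:LP2}.

Thus $s_{\kappa_P}$ occurs in $h_{x_P^+}$, and $s_{\rho_P}$ occurs in $e_{x_P^-}$. Let $\eta_P$ be a constituent of $s_{y_P}s_{\rho_P}$ with $s_{\eta_P}s_{\kappa_P}\preceq P^*$. Lemma \ref{lem:strips} gives \eqref{eq:LP1}. Counting degrees gives \eqref{eq:LP3}, and shows that $|x|+|z|+u$ is the overlap.
\end{proof}

The program puts no condition on the shapes in a block with two or three cores. The following lemma, proved in Appendix \ref{app:cores}, justifies this.

\begin{lemma}\label{lem:cores}
Let $\alpha,\beta,\zeta\vdash N\le n$ have at most $2R^2\sqrt n$ rows each. If $\alpha_1,\beta_1\le2R^2\sqrt n$ and $\zeta_1\le2R^2w$, then $\ov(\alpha,\beta,\zeta)\ge N-O(n/R)$.
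\end{lemma}

\begin{theorem}\label{thm:LP}
We have
$$0\le\LP(\lambda,\mu,\nu)-\ov(\lambda,\mu,\nu)\le O\!\left(\frac n{\log(n/w)}\right).$$
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq:cutloss} and Lemma \ref{lem:necessary}. Since $R\ge r\ge\frac1{40}\log_2(n/w)$, it remains by \eqref{eq:cutloss} to show that
$$\ov(f_\lambda,f_\mu,f_\nu)\ge\LP-O(n/R).$$
Fix an optimal solution and put $K=R^3$.

\medskip
\noindent{\sl Step 1: Averaging and rounding.}
The number of lines of a band is a multiple of $K$. Divide them into groups of $K$ consecutive lines. Average $x_P(j,k)$ over the group of $j$ and the group of $k$, and average $z_j$ over the group of $j$. Round these averages and $u$ down, and call the results $\bar x,\bar z,\bar u$. There are $O(t_S^2)$ numbers to round, so the objective drops by $O(n/R^2)$. The left sides of \eqref{eq:LP1} do not increase, because $x[p]$ is convex, symmetric and monotone in $x$.

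Let $P^+$ be $P^*$ with one box added to each nonempty row. The right sides of \eqref{eq:LP1} do not decrease when $y_P,\eta_P,P^*$ are replaced by $\lfloor y_P\rfloor,\lceil\eta_P\rceil,P^+$. By Lemmas \ref{lem:strips} and \ref{lem:lip}(a), we get $s_{\lfloor y_P\rfloor}e_{\bar x_P^-}h_{\bar x_P^+}\preceq P^+$. Choose constituents $\rho_P$ of $e_{\bar x_P^-}$ and $\kappa_P$ of $h_{\bar x_P^+}$ with
\begin{equation}\label{eq:fit}
s_{\lfloor y_P\rfloor}s_{\rho_P}s_{\kappa_P}\preceq P^+ .
\end{equation}

\noindent{\sl Step 2: The cores.}
For each of the six factors (ii), let $\zeta$ be the partition formed by the $\bar z_j$ on the lines belonging to that factor. Assign the size $|\zeta|$ to that factor, and the size $\bar u$ to the factor (iii). A core $P$ appears in five of these seven factors. By \eqref{eq:LP3} and \eqref{eq:fit}, there are partitions $\alpha^1,\dots,\alpha^5$ of the five assigned sizes with
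\begin{equation}\label{eq:fitcore}
s_{\rho_P}s_{\kappa_P}s_{\alpha^1}\cdots s_{\alpha^5}\preceq P^+ .
\end{equation}
Indeed, we can grow a constituent of $s_{\rho_P}s_{\kappa_P}$ inside $P^+$ in five stages of these sizes, and take a constituent of each skew shape added.

Each of the seven factors now has a triple of partitions of equal size. By \eqref{eq:sums}, Lemma \ref{lem:cores} applies to each triple, with $\beta'$ in place of $\beta$ in the factors involving $Z^-$. So after deleting $O(n/R)$ boxes, each triple indexes a nonzero term of its factor. Condition \eqref{eq:fitcore} still holds. Lower the $\bar z_j$ to the new row lengths of the partitions $\zeta$, and lower $\bar u$ accordingly. Then
$$m:=|\bar x|+|\bar z|+\bar u\ge\LP-O(n/R).$$
For a band $Q$ let $\zeta_Q$ be the partition formed by the $\bar z_j$ on its lines. Each $\zeta$ is a union of partitions $\zeta_Q$, so the label factor $s_\zeta[Z^\pm]$ contains the product of the corresponding $s_{\zeta_Q}[X_Q]$.

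\medskip
\noindent{\sl Step 3: The bands.}
Regard $V_P^\pm$ as a sum of spaces $\C^{\ell_Q}\otimes\C^{\ell_{Q'}}$, with the even or odd letters of $P$ as a basis. Consider the module
$$M=\bigotimes_P\Big(\Sch_{\kappa_P}(V_P^+)\otimes\Sch_{\rho'_P}(V_P^-)\Big)\otimes\bigotimes_Q\Sch_{\zeta_Q}(\C^{\ell_Q})$$
for $\prod_QGL_{\ell_Q}$, where $Q$ runs over the bands. Let $U$ be the tensor product of the weight spaces of weights $\bar x_P^+$, $\bar x_P^-$ and $\bar z_Q$. It is nonzero. For $\prod_Q GL_{\ell_Q}$ it has the weight
$$\hat y_j=\bar z_j+\sum_{P,k}\bar x_P(j,k).$$

Let $Q$ have level $s$, and let $j\neq j'$ be lines of $Q$. The operator $E_{jj'}$ on $M$ is a sum of root operators. There is one operator $E_{(j,k),(j',k)}$ for each $P$ and each letter $\{j,k\}$ of $P$, and one more acting on $\Sch_{\zeta_Q}$. Distinct summands shift the weights of the tensor factors differently. So only the diagonal terms contribute to $\langle E_{j'j}E_{jj'}\rangle$.

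Every piece $P$ that occurs here has level at least $s$, so the first rows of $\kappa_P$ and $\rho'_P$ have length at most $2w_s$. Apply Lemma \ref{lem:pairs} to each $P$ and each group of lines $k$. By \eqref{eq:casimir}, the factor $\Sch_{\zeta_Q}$ contributes at most $t_s|\zeta_Q|$. Altogether
$$B_Q\le|\hat y_Q|\,(2w_s/K+t_s).$$
We have $|\hat y_Q|\le|Q|$. So by \eqref{eq:sums} and the Cauchy--Schwarz inequality,
$$\sum_Q\sqrt{\ell_QB_Q}\le\sqrt{3n}\,\Big(\frac{12}K\sum_{s\le S}t_sw_s\Big)^{1/2}+6\sqrt n\sum_{s\le S}t_s=O(n/R).$$
Lemma \ref{lem:casimir} gives a highest weight $(\xi_Q)$ of $M$ with $\sum\|\xi_Q-\hat y_Q^\downarrow\|_1=O(n/R)$.

Next we compare $\hat y$ with $y$. Let $\bar y$ be the average of $y$ over the groups. By \eqref{eq:LP2}, we have $\hat y\le\bar y$ and $\|\bar y-\hat y\|_1\le2(\LP-m)$. Since $y_Q$ is weakly decreasing, $\|\bar y_Q-\lfloor y_Q\rfloor\|_1\le Kw_s+t_s$. By \eqref{eq:sums}, these errors sum to $O(n/R)$. Sorting does not increase $\ell^1$ distances, so
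\begin{equation}\label{eq:close}
\sum_Q\|\xi_Q-\lfloor y_Q\rfloor\|_1=O(n/R).
\end{equation}

\noindent{\sl Step 4: Assembling the pieces.}
For a band $P$, use \eqref{eq:fit} and Lemma \ref{lem:lip}(a) to choose a constituent $\pi_P$ of $s_{\xi_P}s_{\rho_P}s_{\kappa_P}$ with
$$|\pi_P\setminus P^+|\le\big|\xi_P\setminus\lfloor y_P\rfloor\big|.$$
For a core $P$, choose a constituent $\pi_P\subseteq P^+$ of the product in \eqref{eq:fitcore}.

We have chosen a nonzero term in every factor of $\mathcal K^*$, and the product of their label factors contains $\prod s_{\xi_Q}[X_Q]$. Hence $\prod_Ps_{\pi_P}[X_P]$ occurs in $\mathcal K^*$. Its degree in the alphabets of each of the three partitions is $m$. Conjugate the column bands back. Lemmas \ref{lem:kernel} and \ref{lem:lip} give
$$\ov(f_\lambda,f_\mu,f_\nu)\ge m-\sum_P|\pi_P\setminus P^*| .$$
The sum is $O(n/R)$, by \eqref{eq:close} and because $\sum_P|P^+/P^*|=O(R^2\sqrt n)$.
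\end{proof}

Two consequences are immediate. The first is an exact test for vanishing. The second shows that a product of two balanced diagrams comes close to every diagram without long rows or columns.

\begin{corollary}
If $\lambda,\mu,\nu\vdash n$ and $\LP(\lambda,\mu,\nu)<n$, then $g(\lambda,\mu,\nu)=0$.
\end{corollary}

\begin{corollary}
Let $\lambda,\mu,\nu\vdash n\to\infty$. Suppose that the rows and columns of $\lambda$ and $\mu$ have length $O(\sqrt n)$, and those of $\nu$ have length $o(n)$. Then $\df(\lambda,\mu,\nu)=o(n)$.
\end{corollary}

\begin{proof}
Here $R\to\infty$, so the cores of $\lambda$ and $\mu$ have at least $\theta n$ boxes, where $\theta=1-o(1)$. Put $z_P=y_P=\eta_P=\theta P^*$ on the bands of $\nu$, let $u$ be $\theta$ times the size of the core of $\nu$, and set all other variables to zero. This solution is feasible and has value $\theta n$.
\end{proof}

\section{Constituents of an Arbitrary Kronecker Product}

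We now drop all hypotheses on the shapes. Fix $0<\varepsilon<1$, and let $\lambda,\mu,\nu\vdash n$.

\subsection{Heads and tails}
Put $q=\lceil1/\varepsilon\rceil$, $d_1=2^{5q}$ and $d_{i+1}=d_i^4$. Assume that $n\ge d_{q+1}^2$. Define $a_i$ as in Section \ref{sec:LP}. Since $\sum a_i\le 6n$, some $d\in\{d_1,\dots,d_q\}$ satisfies
$$\sum_{d<i\le d^4}a_i\le6\varepsilon n .$$
Put $w=n/d^4$, so that $\sqrt n\le w\le2^{-20}n$. From each of the three diagrams, delete the rows and columns with index in $(d,d^4]$ and close the gaps. The new diagram is contained in the old one. Then cut off its first $d$ rows, and after that its first $d$ columns. We call these two pieces the \emph{heads}, and the remainder the \emph{tail}. A tail has no row or column longer than $w$.

There are nine pieces and $27$ blocks. A \emph{splitting} assigns to each block three partitions, one for each of its pieces. We require that the nine partitions $\alpha^1,\dots,\alpha^9$ assigned to any piece $P$ satisfy $\prod s_{\alpha^i}\preceq P$. The \emph{value} of a block is defined as follows.
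\begin{itemize}
\item With three heads, it is the overlap of the three partitions. Each of them has at most $d$ rows or at most $d$ columns.
\item With two heads, it is $0$.
\item With one head, let $\zeta$ be assigned to the head and $\alpha,\beta$ to the tails. The value is $\lr(\alpha,\beta,\zeta)$ for a row head, and $\lr(\alpha,\beta',\zeta')$ for a column head.
\item With no head, it is $\LP$ of the three partitions, for the parameters $n$ and $w$.
\end{itemize}
The value of a splitting is the sum of the values of its blocks.

\begin{theorem}\label{thm:formula}
If $\Phi$ is the largest value of a splitting, then
$$\df(\lambda,\mu,\nu)=n-\Phi+O(\varepsilon n).$$
\end{theorem}

\begin{proof}
Let $f_1,f_2,f_3$ be the products of the Schur functions of the pieces. The deletions remove $O(\varepsilon n)$ boxes, and each of the six cuts costs at most $dw\le\varepsilon n$ in Lemma \ref{lem:cut}. Hence $\ov(f_1,f_2,f_3)=\ov(\lambda,\mu,\nu)+O(\varepsilon n)$.

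Expand each factor of $\mathcal K$ by \eqref{eq:cauchy}. By Lemmas \ref{lem:kernel} and \ref{lem:lip}(a), $\ov(f_1,f_2,f_3)$ is the maximum, over all splittings, of the sum of the overlaps of the $27$ triples. By Lemma \ref{lem:defect}, it remains to show that the value of each block is within $O(\varepsilon n)$ of its overlap.

For three heads this is the definition. For two heads, the third member of a positive triple has at most $d^2$ rows or at most $d^2$ columns, and it lies in a tail. So the overlap is at most $d^2w\le\varepsilon n$. For one head, Proposition \ref{prop:few} gives the error $O(d\sqrt{nw})=O(n/d)$. For no head, Theorem \ref{thm:LP} gives the error $O(n/\log d)=O(\varepsilon n)$.
\end{proof}

\subsection{Computing the defect}
Up to a small fraction of their boxes, there are only polynomially many partitions. This is a version of Birg\'e's approximation of monotone densities \cite{Bir}.

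\begin{lemma}\label{lem:net}
For $0<\delta<1$, one can list in time $n^{O(1/\delta)}$ a set $\mathcal N_\delta$ of partitions with the following property. Every partition of size at most $n$ contains a member of $\mathcal N_\delta$ with at most $2\delta n$ fewer boxes.
\end{lemma}

\begin{proof}
Let $G$ be the set of terms at most $n$ in the sequence $c_1=1$, $c_{i+1}=\lfloor(1+\delta)c_i\rfloor+1$. Then $|G|=O(\delta^{-1}\log n)$. Let $\mathcal N_\delta$ consist of the partitions of size at most $n$ whose row and column lengths all lie in $G$. A partition is determined by its set of row lengths and its set of column lengths, so $|\mathcal N_\delta|\le4^{|G|}$. Given any partition, round its rows down to $G$, and then its columns. Each step loses at most $\delta n$ boxes, and the second creates no new row length.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$ there is a deterministic algorithm which, given any $\lambda,\mu,\nu\vdash n$, computes $\df(\lambda,\mu,\nu)$ to within $\varepsilon n$ in time polynomial in $n$.
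\end{theorem}

\begin{proof}
It is enough to reach the error $O(\varepsilon n)$. The finitely many inputs with $n<d_{q+1}^2$ can be handled with character tables. For the others we estimate $\Phi$.

A relation $\prod s_{\alpha^i}\preceq\kappa$ says that $s_\kappa$ occurs in $s_1^m\prod s_{\alpha^i}$, where $m=|\kappa|-\sum|\alpha^i|\ge 0$. This product is a skew Schur function, so the relation is the positivity of one Littlewood--Richardson coefficient. That can be decided in polynomial time \cite{KT,BI}.

List all splittings whose $81$ partitions lie in $\mathcal N_\varepsilon$. By Lemmas \ref{lem:net} and \ref{lem:lip}, every splitting shrinks to one on the list, and each of its $27$ overlaps changes by $O(\varepsilon n)$. Values and overlaps differ by $O(\varepsilon n)$. So it suffices to estimate the values of the listed splittings.

For a block with no head, we solve a linear program. For a block with one head, we let $\gamma^1,\dots,\gamma^d$ in the definition of $\lr$ run over $\mathcal N_{\varepsilon/d}$, which loses at most $2\varepsilon n$. For a block with three heads, we try all $n^{O(d)}$ triples of subdiagrams. After conjugating, we need $g(\alpha,\beta,\gamma)$ or $g(\alpha,\beta,\gamma')$ for partitions with at most $d$ rows. Multiply
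$$\prod_{i,j,k\le d}(1-x_iy_jz_k)^{-1}\qquad\text{or}\qquad\prod_{i,j,k\le d}(1+x_iy_jz_k)$$
by the Vandermonde determinants in $x$, $y$ and $z$. The required number is the coefficient of one monomial. There are $3d$ variables, so truncated multiplication finds it in polynomial time.
\end{proof}

\begin{corollary}\label{cor:list}
Fix $k\ge2$ and $\varepsilon>0$. Given $\lambda^1,\dots,\lambda^k\vdash n$, one can compute in polynomial time a list of partitions of $n$ such that
\begin{enumerate}[\quad(a)]
\item every constituent of $S^{\lambda^1}\otimes\cdots\otimes S^{\lambda^k}$ is within $\varepsilon n$ moved boxes of a member of the list;
\item every member of the list is within $\varepsilon n$ moved boxes of a constituent.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $k=2$ and $\delta=\varepsilon/4<1$. Extend each member of $\mathcal N_\delta$ to a partition of $n$ by lengthening its first row. Estimate its defect to within $\delta n$, and keep it if the estimate is at most $3\delta n$. Both properties follow.

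For larger $k$, compute a list for the first $k-1$ factors with error $\varepsilon/2$. Apply the case $k=2$, with error $\varepsilon/2$, to each of its members and $\lambda^k$. The errors add, because $\df(\pi,\lambda^k,\nu)\le\df(\rho,\lambda^k,\nu)+|\rho\setminus\pi|$ by Lemma \ref{lem:lip}.
\end{proof}

By the double centralizer theorem, the constituents of $(S^\lambda)^{\otimes k}$ index the simple modules of $\End_{S_n}((S^\lambda)^{\otimes k})$. This index set was found in \cite{DO} for $\lambda=(n-1,1)$. For fixed $k$, Corollary \ref{cor:list} locates it to leading order for every $\lambda$.

\appendix

\section{Blocks with two cores}\label{app:cores}

We prove Lemma \ref{lem:cores}. The plan is to divide the three diagrams into equal thin parts, to which Proposition \ref{prop:matrix} applies. We may assume that $N\ge n/R$. Recall that $\sqrt n\le w\le n/R^{20}$.

Put $L=R^6$ and $t=\lceil2\sqrt n/R^4\rceil$, and define
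$$\alpha^0_i=\lfloor\alpha_i/L\rfloor,\qquad\beta^0_j=\beta_{Lj},\qquad\zeta^0_k=\zeta_{Lk}.$$
Then $L\alpha^0\subseteq\alpha$. The $L$-fold unions of $\beta^0$ and $\zeta^0$ are contained in $\beta$ and $\zeta$. Combining $L$ copies of a positive triple by $(+,\cup,\cup)$ gives
\begin{equation}\label{eq:copies}
\ov(\alpha,\beta,\zeta)\ge L\,\ov(\alpha^0,\beta^0,\zeta^0).
\end{equation}

The partitions $\beta^0$ and $\zeta^0$ have at most $t$ rows. Their sizes are at most $N/L$, and at least $N/L-\beta_1$ and $N/L-\zeta_1$ respectively. Define a $t\times t$ matrix by
$$x(j,k)=\lfloor\beta^0_j\zeta^0_kL/N\rfloor .$$
Its row sums are bounded by $\beta^0$ and its column sums by $\zeta^0$. Moreover
$$N/L\ge|x|\ge N/L-\beta_1-\zeta_1-t^2=N/L-O(n/R^8).$$
Each entry is at most $4R^{11}w/\sqrt n\le c$, where $c=4\sqrt n/R^9$.

Let $\alpha^+_i=\lceil\alpha_i/L+c\rceil$ for $i\le\ell(\alpha)$. Every row of $\alpha^+$ has length at least $c$, and $|\alpha^+|\ge|x|$. So $h_x\preceq\alpha^+$ by Lemma \ref{lem:strips}. We also have $\alpha_1^+\le3t$ and
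$$|\alpha^+/\alpha^0|\le(c+2)\cdot2R^2\sqrt n=O(n/R^7).$$
Proposition \ref{prop:matrix} with $K=1$, followed by Lemma \ref{lem:lip}, now gives
$$\ov(\alpha^0,\beta^0,\zeta^0)\ge|x|-4t\sqrt{n/L}-|\alpha^+/\alpha^0|\ge N/L-O(n/R^7).$$
Together with \eqref{eq:copies}, this proves the lemma. \qed

\end{document}
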